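\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Comb}{\mathrm{Comb}}
\newcommand{\ph}{\varphi}

\title{Which combs have the finite collision property?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attach an infinite recurrent graph, a tooth, to each vertex of an infinite
base graph, keeping the degrees bounded. We give a condition on volumes and
resistances in the teeth under which two independent random walks meet only
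finitely often. The base is arbitrary, the teeth may differ from one
another, and the condition is the best possible of its kind. It holds when
the teeth have volume growth $O(r^\alpha)$ with $\alpha<4/3$. At
$\alpha=4/3$ the walks can meet infinitely often, which answers a question
of Krishnapur and Peres in the negative. For identical teeth over $\Z$ or
$\Z^2$ we also give a necessary and sufficient condition.
\end{abstract}

\section{Introduction}

P\'olya~\cite{polya} traced his work on recurrence to a morning on which he
kept running into the same couple in the woods. On a lattice, two walkers
meet infinitely often exactly when one walker returns infinitely often.
Krishnapur and Peres~\cite{KP} discovered that this equivalence fails on
combs. They closed their paper with a list of problems, the first of which
amounts to the following.
\begin{quote}\it
Suppose that a copy of one infinite recurrent graph is attached at every
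vertex of another. Must two independent walkers on the resulting graph
eventually stop meeting?
\end{quote}
We show that the answer is no, even with bounded degrees, and we find what
must be assumed about the attached graphs to make it yes.

All graphs are connected and locally finite. A graph has the {\bf finite}
(respectively {\bf infinite}) {\bf collision property} if two independent
simple random walks $X,Y$ with a common starting point almost surely satisfy
$X_n=Y_n$ for finitely (respectively infinitely) many $n$.

\begin{definition}
Let $G$ be a graph, the \emph{base}. For each $x\in G$ let $H_x$ be a rooted
graph, the \emph{tooth} at $x$. The \emph{comb} is formed by identifying the
root of each $H_x$ with $x$. It is \emph{admissible} if it has bounded
degree, the base is infinite, and all teeth are infinite and recurrent. When
every tooth is a copy of one rooted graph $H$, we write $\Comb(G,H)$.
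\end{definition}

Let $R$ denote effective resistance in a tooth $H$ with root $v$. For $r>0$
put
\[
V_H(r)=\min\{|A| : v\in A,\ R(v,H\setminus A)\ge r\},\qquad
B_H(r)=|\{y: R(v,y)<r\}|.
\]
Thus $V_H(r)$ is the least volume that shields the root with resistance $r$.
It is finite by recurrence. A set $A$ as in the definition contains every $y$
with $R(v,y)<r$, and some path from $v$ leaves it within $|A|$ steps. Hence
$V_H(r)\ge\max\{r,B_H(r)\}$. For positive nondecreasing functions $P,Q$ put
\[
S(P,Q)=\sum_{j,k\ge0}2^{k/2-j}\min\Big\{1,\frac{P(2^j)}{Q(2^k)}\Big\}.
\]
Shifting the indices shows that convergence is unaffected if $P$, $Q$ or
their arguments are multiplied by constants.

\begin{theorem}\label{thm:main}
For an admissible comb, let $V^+=\sup_xV_{H_x}$ and $V^-=\inf_xV_{H_x}$. If
$S(V^+,V^-)<\infty$, then the comb has the finite collision property.
\end{theorem}

In the next two theorems $H$ is an infinite recurrent graph of bounded
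degree with root $v$.

\begin{theorem}\label{thm:converse}
If $S(B_H,V_H)=\infty$, then $\Comb(\Z,H)$ has the infinite collision
property. In particular, if $V_H(r)\le CB_H(Cr)$ for some $C$ and all
$r\ge1$, then $\Comb(\Z,H)$ has the finite collision property if and only if
$S(V_H,V_H)<\infty$.
\end{theorem}

There is also an exact criterion that needs no regularity. Let $T$ be the
hitting time of $v$ by the walk on $H$, and let
$g(\theta)=\sum_n(1+\theta)^{-n}p_n(v,v)$, where $p_n$ denotes the transition
probabilities. For $y\ne v$, let $e(y)$ be the probability that two
independent walks from $y$ do not meet again before one of them hits $v$.

\begin{theorem}\label{thm:exact}
The following are equivalent.
\begin{itemize}
\item[(i)] $\Comb(\Z,H)$ has the finite collision property.
\item[(ii)] $\Comb(G,H)$ has the finite collision property for every infinite
graph $G$ of bounded degree.
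\item[(iii)] $\displaystyle\int_0^{\pi/3}g(\theta)^{3/2}\sum_{y\neq v}
e(y)\,\big|\E_y[e^{i\theta T}]\big|^2\,d\theta<\infty$.
\end{itemize}
\end{theorem}

In terms of volume growth alone, the critical exponent is $4/3$.

\begin{corollary}\label{cor:growth}
{\rm(a)} Consider a comb of bounded degree with infinite base and infinite
teeth. Suppose that there are $C<\infty$ and $\alpha<4/3$ such that, in every
tooth and for every $r\ge1$, at most $Cr^\alpha$ vertices lie within graph
distance $r$ of the root. Then the comb has the finite collision property.

{\rm(b)} There is an infinite rooted subgraph $H$ of $\Z^2$, with at most
$4r^{4/3}$ vertices within distance $r$ of the root for every $r\ge1$, such
that $\Comb(\Z,H)$ has the infinite collision property.
\end{corollary}

A few comments relate these results to earlier work.
\begin{itemize}
\item Krishnapur and Peres proved the finite collision property for a
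recurrent base of constant degree, with all teeth equal to $\Z$
\cite[Theorem 1.1]{KP} or all equal to $\Z^2$ \cite[Theorem 3.1]{KP}.
Theorem~\ref{thm:main} contains both results. Indeed, $V_\Z(r)$ and
$\log V_{\Z^2}(r)$ are of order $r$ for large $r$, so the sum over $j$ in $S$
is $O((k+1)2^{-k/2})$ in both cases.

\item Later work on combs has concentrated on teeth that are finite
segments, beginning with Chen, Wei and Zhang~\cite{CWZ}. Over $\Z$, Barlow,
Peres and Sousi~\cite{BPS} showed that teeth of length $|x|^\beta$ give
finitely many collisions exactly when $\beta>1$. For length
$|x|\log^\gamma|x|$ the condition is $\gamma>2$, by Chen and Chen~\cite{CC}
and De Ambroggio, Ng, Nitzschner and Scali~\cite{DNNS}. De Ambroggio,
Nitzschner and Scali~\cite{DNS} treat a class of planar bases. We know of no
earlier criterion for general infinite teeth, and of no earlier answer to the
question above.

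\item General sufficient conditions for the \emph{infinite} collision
property were found in~\cite{BPS} and by Hutchcroft and Peres~\cite{HP}. We
use the zero--one law of \cite[Proposition 2.1]{BPS}: a recurrent graph has
either the finite or the infinite collision property. Astoquillca~\cite{A}
showed that for bounded degrees these properties are the same for the
constant-speed walk in continuous time, so the results above hold for that
walk too.

\item Several ingredients of the proofs are borrowed. Dividing an expected
number of collisions by the size of a cluster of collisions is the idea
of~\cite{KP}. Measuring that size by a resistance, and the second moment
method for collisions, come from~\cite{BPS}. Our clusters are related to the
``strikes'' of~\cite{CC,DNNS}, and our weighted second moment is in the
spirit of the capacity estimates of~\cite{BPP}. Generating functions on combs
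are classical; see~\cite{W}. What is different here is that we estimate them
at complex arguments by energy inequalities and apply Parseval's identity.
This removes the need for pointwise heat kernel bounds, and with it the need
for any regularity of the base.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}

Fix an admissible comb with degrees at most $\Delta$, and a vertex $o\in G$.
It suffices to start $X,Y$ at $o$, since from there they reach any given
vertex simultaneously with positive probability. The expected number of
collisions at $y$ is
\[
m(y)=\sum_{n\ge0}p_n(o,y)^2 .
\]
For non-root vertices $y,z$ of the same tooth, with $T$ the hitting time of
its root, put
\[
\kappa(y,z)=\sum_{n\ge0}\PP_y[X_n=z,\ n<T]^2,
\]
and put $\kappa(y,z)=0$ for all other pairs. The letters $c,C$ stand for
positive constants that may depend on the comb, but not on vertices or on
variables of summation and integration. We write $a\asymp b$ for
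$ca\le b\le Ca$.

\begin{lemma}\label{lem:cluster}
Let $w\ge0$ be a function on the comb with $w\ge c$ on $G$ and
$\sum_z\kappa(y,z)w(z)\ge c$ for all $y\notin G$. If
$\sum_yw(y)m(y)<\infty$, then the comb has the finite collision property.
\end{lemma}

\begin{proof}
Let $\sigma_1=0$. Let $\tau_i$ be the first time $n\ge\sigma_i$ at which one
of the walks is in $G$, and let $\sigma_{i+1}$ be the first collision time
strictly after $\tau_i$. The teeth are recurrent, so $\tau_i<\infty$ almost
surely on $\{\sigma_i<\infty\}$. On that event, the strong Markov property
shows that
$\sum_{n=\sigma_i}^{\tau_i}w(X_n)\one(X_n=Y_n)$ has conditional expectation
at least $c$, given the walks up to time $\sigma_i$. The intervals
$[\sigma_i,\tau_i]$ are disjoint, so
\[
c\sum_i\PP[\sigma_i<\infty]\le\sum_yw(y)m(y)<\infty .
\]
Almost surely there are finitely many of these intervals, and they contain
all the collision times.
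\end{proof}

We now build a weight $w$, one tooth at a time. For a complex function $f$ on
a graph write
\[
\cE(f)=\sum_{\text{edges }\{y,z\}}|f(y)-f(z)|^2,\qquad
\cN(f)=\sum_y\deg(y)|f(y)|^2,
\]
and let $\|f\|$ be the $\ell^2$ norm for counting measure. We use standard
facts about electrical networks from \cite[Chapter 2]{LP}. In particular
$R(y,A)^{-1}$ is the infimum of $\cE(f)$ over functions with $f(y)=1$ that
vanish on $A$, and so
\begin{equation}\label{eq:res}
|f(y)-f(v)|^2\le R(v,y)\,\cE(f).
\end{equation}
Let $H$ be a tooth with root $v$, let $y\in A\subset H\setminus\{v\}$, and let
$p^A_n$ refer to the walk killed on leaving $A$. As in
\cite[Section 3]{BPS},
\begin{equation}\label{eq:green}
\tfrac12R(y,H\setminus A)\le\sum_{n}\sum_zp_n^A(y,z)^2
\le\Delta R(y,H\setminus A).
\end{equation}
To see this, put $q_n=p_n^A(y,y)/\deg(y)$. By reversibility the inner sum lies
between $q_{2n}$ and $\Delta q_{2n}$. Also $\sum_nq_n=R(y,H\setminus A)$, and
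$q_{2n+1}\le q_{2n}$ by the spectral theorem.

\begin{lemma}\label{lem:weight}
Let $A_j$ attain the minimum defining $V_H(2^j)$, and let
$w=\sum_{j\ge0}2^{-j}\one_{A_j}$. Then $w\le2$, $w(v)=2$, and
$\sum_z\kappa(y,z)w(z)\ge1/192$ for all $y\in H\setminus\{v\}$.
\end{lemma}

\begin{proof}
Only the last claim needs proof. Let $\psi_j$ be the voltage that equals $1$
at $v$ and $0$ off $A_j$, so that $0\le\psi_j\le1$ and
$\cE(\psi_j)\le2^{-j}$. By (\ref{eq:res}), $\psi_j(y)\to1$. Take the least
$j\ge0$ with $\psi_j(y)\ge1/2$. If $j=0$, then $\kappa(y,y)w(y)\ge1$.
Otherwise the function $\chi=\psi_j(1-\psi_{j-1})$ vanishes off
$A=A_j\setminus\{v\}$ and satisfies
\[
\chi(y)\ge\tfrac14,\qquad
\cE(\chi)\le2\cE(\psi_j)+2\cE(\psi_{j-1})\le6\cdot2^{-j}.
\]
Hence $R(y,H\setminus A)\ge2^j/96$. Since $w\ge2^{-j}$ on $A$, the claim
follows from (\ref{eq:green}).
\end{proof}

It remains to estimate $\sum_y w(y)m(y)$. We need three elementary facts.
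\begin{itemize}
\item On any infinite graph, for every vertex $a$, $f\in\ell^2$ and
$\lambda>0$,
\begin{equation}\label{eq:ray}
\sqrt\lambda\,|f(a)|^2\le\cE(f)+\lambda\|f\|^2 .
\end{equation}
Indeed, along an infinite simple path $a=a_0,a_1,\dots$, Cauchy--Schwarz gives
$|f(a)|^2=\sum_i(|f(a_i)|^2-|f(a_{i+1})|^2)\le2\cE(f)^{1/2}\|f\|$.

\item The sector $\Lambda=\{\rho e^{i\beta}:\rho\ge0,\ 0\le\beta\le2\pi/3\}$
is a convex cone. Projecting on its bisector gives
\begin{equation}\label{eq:sector}
\Big|\sum_i\zeta_i\Big|\ge\frac12\sum_i|\zeta_i|\qquad(\zeta_i\in\Lambda).
\end{equation}
The same holds for integrals, and for the complex conjugate sector.

\item On a graph of bounded degree let $Lf(y)=\sum_{z\sim y}(f(y)-f(z))$ and
$Df(y)=\deg(y)f(y)$. Then $\langle(L+sD)f,f\rangle=\cE(f)+s\cN(f)$. The
operator $D^{-1/2}LD^{-1/2}$ is self-adjoint and nonnegative, so
$(L+sD)^{-1}$ exists on $\ell^2$ and is continuous in $s\notin(-\infty,0]$.
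For $|1+s|>1$ the Neumann series gives
\begin{equation}\label{eq:neumann}
\big((L+sD)^{-1}\delta_a\big)(y)
=\sum_{n\ge0}(1+s)^{-n-1}\frac{p_n(y,a)}{\deg(a)} .
\end{equation}
\end{itemize}

Let $\Omega=\{s\in\Lambda:s\ne0,\ |1+s|\ge1\}$. For a tooth $H$ with root $v$,
regarded as a graph by itself, define for $s\in\Omega$ and $t>0$
\[
h_s(y)=\E_y[(1+s)^{-T}],\qquad
\ph(t)=\inf\{\cE(f)+t\cN(f):f\in\ell^2,\ f(v)=1\}.
\]
Clearly $|h_s|\le1$ and $\ph$ is nondecreasing.

\begin{lemma}\label{lem:tooth}
Let $s\in\Omega$ and $t=|s|$. Then $h_s\in\ell^2$ and
$(L+sD)h_s=\Phi(s)\delta_v$, where
\begin{equation}\label{eq:Phi}
\Phi(s)=\cE(h_s)+s\cN(h_s)\in\Lambda,\qquad
\tfrac12\ph(t)\le|\Phi(s)|\le2\ph(t).
\end{equation}
Moreover, for all $r>0$,
\begin{gather}
\max\{t,\sqrt t\}\le\ph(t)\le\frac1r+\Delta tV_H(r),\label{eq:phi1}\\
\ph(t)\le\frac1r\quad\text{implies}\quad t\le\frac4{rV_H(r/4)}.\label{eq:phi2}
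\end{gather}
\end{lemma}

\begin{proof}
Let $u_s=(L+sD)^{-1}\delta_v$. By the spectral theorem,
$u_s(v)=\int(\lambda+s)^{-1}\eta(d\lambda)$ for a nonzero finite positive
measure $\eta$ on $[0,\infty)$. The integrand lies in the conjugate of
$\Lambda$, and $(\lambda+t)/2\le|\lambda+s|\le\lambda+t$. So
(\ref{eq:sector}) gives
\[
\tfrac12u_t(v)\le|u_s(v)|\le2u_t(v).
\]
When $|1+s|>1$, (\ref{eq:neumann}) and the Markov property at $T$ give
$u_s=u_s(v)h_s$. This extends to $\Omega$ by continuity. Hence
$(L+sD)h_s=\Phi(s)\delta_v$ with $\Phi(s)=1/u_s(v)$, and pairing with $h_s$
gives the formula for $\Phi(s)$. For $s=t$ this equation says that $h_t$
minimizes the convex functional defining $\ph(t)$. Thus $\Phi(t)=\ph(t)$, and
(\ref{eq:Phi}) follows.

The lower bound in (\ref{eq:phi1}) follows from $\cN(f)\ge\|f\|^2\ge1$ and
(\ref{eq:ray}). For the upper bound, test with the voltage of a set attaining
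$V_H(r)$. Finally, suppose $\ph(t)\le1/r$ and let $A=\{h_t>1/2\}$. Then
$|A|\le4\cN(h_t)\le4/(rt)$. The function $(2h_t-1)_+$ has energy at most
$4/r$, so $R(v,H\setminus A)\ge r/4$ and $V_H(r/4)\le|A|$. This is
(\ref{eq:phi2}).
\end{proof}

Return to the comb. Write $h_s^x,\Phi_x,\ph_x$ for the objects belonging to
$H_x$, and let $\ph_*=\inf_x\ph_x$. Let $F_s=(L+sD)^{-1}\delta_o$ on the comb,
and let $f_s$ be its restriction to $G$. For $0<t\le1$ define
\[
s(t)=e^{i\theta}-1,\qquad\text{where } t=2\sin(\theta/2),\quad
0<\theta\le\pi/3 .
\]
Then $|s(t)|=t$ and $\arg s(t)=(\pi+\theta)/2$, so $s(t)\in\Omega$.

\begin{lemma}\label{lem:comb}
For $s\in\Omega$, $x\in G$ and $y\in H_x$,
\begin{gather}
F_s(y)=f_s(x)h^x_s(y),\qquad
(L_G+sD_G)f_s(x)+\Phi_x(s)f_s(x)=\delta_o(x),\label{eq:factor}\\
|f_s(o)|\le4\ph_*(|s|)^{-1/2},\qquad
\|f_s\|^2\le16\ph_*(|s|)^{-3/2},\label{eq:base}\\
m(y)\asymp\int_0^1|F_{s(t)}(y)|^2\,dt.\label{eq:parseval}
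\end{gather}
\end{lemma}

\begin{proof}
Every path from $y$ to $o$ visits $x$. So the first identity in
(\ref{eq:factor}) follows from (\ref{eq:neumann}), the Markov property and
continuity, as before. The second is the equation $(L+sD)F_s=\delta_o$ at
$x$, with the edges of $H_x$ accounted for by Lemma~\ref{lem:tooth}.

Pairing the second identity with $f_s$ gives
\[
\overline{f_s(o)}=\cE_G(f_s)+s\cN_G(f_s)+\sum_x\Phi_x(s)|f_s(x)|^2 .
\]
All terms on the right lie in $\Lambda$. With $\lambda=\ph_*(|s|)$, we obtain
from (\ref{eq:sector}), (\ref{eq:Phi}) and (\ref{eq:ray}) that
\[
4|f_s(o)|\ge\cE_G(f_s)+\lambda\|f_s\|^2\ge\sqrt\lambda\,|f_s(o)|^2 .
\]
Both bounds in (\ref{eq:base}) follow.

For (\ref{eq:parseval}) we use Wiener's device for Fourier series with
nonnegative coefficients (see \cite[pp.~242, 250]{Boas}). Let $a_n\ge0$ be
summable, and let $\hat a(\theta)=\sum_na_ne^{-i(n+1)\theta}$. The tent
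function $(1-3|\theta|/\pi)_+$ has integral $\pi/3$ and nonnegative Fourier
coefficients. Integrating $|\hat a|^2$ against it and dropping the
off-diagonal terms gives the first inequality below. Parseval's identity
gives the second:
\[
\frac\pi3\sum_na_n^2\le2\int_0^{\pi/3}|\hat a(\theta)|^2\,d\theta
\le2\pi\sum_na_n^2 .
\]
Take $a_n=\rho^{n+1}p_n(y,o)/\deg(o)=\rho^{n+1}p_n(o,y)/\deg(y)$ with
$0<\rho<1$. By (\ref{eq:neumann}), $\hat a(\theta)=F_s(y)$ for
$s=s(t)/\rho+(1/\rho-1)\in\Omega$. Here
$|s|^2=(1/\rho-1)^2+t^2/\rho\ge t^2$. Therefore (\ref{eq:factor}),
(\ref{eq:base}) and (\ref{eq:phi1}) give $|F_s(y)|^2\le16t^{-3/4}$, which is
integrable. Let $\rho\uparrow1$, and use dominated convergence and
$dt/d\theta\asymp1$.
\end{proof}

We can now finish the proof. Define $w$ on each tooth by
Lemma~\ref{lem:weight}. By Lemma~\ref{lem:cluster} and (\ref{eq:parseval}),
it is enough to show that
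\begin{equation}\label{eq:goal}
\int_0^1\sum_yw(y)|F_{s(t)}(y)|^2\,dt<\infty .
\end{equation}
The values of $t$ with $\ph_*(t)>1$ are bounded away from $0$, by
(\ref{eq:phi1}) for $H_o$ with $r=2$. The integrand is bounded there. The
remaining values are covered by the intervals
\[
I_k=\{t\in(0,1]:2^{-k-1}<\ph_*(t)\le2^{-k}\},\qquad k\ge0 .
\]
By the definition of $w$, (\ref{eq:factor}) and $|h_s^x|\le1$,
\begin{equation}\label{eq:two}
\sum_yw(y)|F_s(y)|^2\le\sum_{j\ge0}2^{-j}
\min\big\{V^+(2^j)\|f_s\|^2,\ \|F_s\|^2\big\}.
\end{equation}
We integrate the two norms over $I_k$ separately.

If $t\in I_k$, then $\ph_x(t)\le2^{1-k}$ for some $x$. By (\ref{eq:phi2}),
\begin{equation}\label{eq:length}
I_k\subset\big(0,\ 2^{3-k}/V^-(2^{k-3})\big].
\end{equation}
Together with (\ref{eq:base}), this gives
\begin{equation}\label{eq:first}
\int_{I_k}\|f_{s(t)}\|^2\,dt\le\frac{C2^{k/2}}{V^-(2^{k-3})}.
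\end{equation}

Next let $\eta_o$ be the spectral measure of $D^{-1/2}LD^{-1/2}$ on the comb
for the vector $D^{-1/2}\delta_o$, and let
$U(t)=F_t(o)=\int(\lambda+t)^{-1}\eta_o(d\lambda)$. Then
\[
\|F_{s(t)}\|^2\le\cN(F_{s(t)})=\int\frac{\eta_o(d\lambda)}{|\lambda+s(t)|^2}
\le4\int\frac{\eta_o(d\lambda)}{(\lambda+t)^2}=-4U'(t).
\]
On the interval $I_k$ we have $0\le U\le C2^{k/2}$, by (\ref{eq:base}) with
$s=t$. Hence
\begin{equation}\label{eq:second}
\int_{I_k}\|F_{s(t)}\|^2\,dt\le C2^{k/2}.
\end{equation}

By (\ref{eq:two}), (\ref{eq:first}) and (\ref{eq:second}), the integral in
(\ref{eq:goal}) is at most
\[
C+C\sum_{j,k\ge0}2^{k/2-j}\min\Big\{1,\frac{V^+(2^j)}{V^-(2^{k-3})}\Big\}.
\]
This is finite when $S(V^+,V^-)$ is, and Theorem~\ref{thm:main} follows. \qed

\section{Proofs of Theorems~\ref{thm:converse} and~\ref{thm:exact}}
\label{sec:converse}

All teeth are now copies of $H$. We write vertices of the comb as
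$(x,y)\in G\times H$, drop the subscript from $V_H$ and $B_H$, and put
$M(y)=\sum_{x\in G}m(x,y)$. It costs nothing to treat the bases $\Z^d$,
$d=1,2$, together. Let $S_d$ be the series $S$ with $2^{k/2}$ replaced by
$\gamma_k=2^{(1-d/2)k}$, so that $S_1=S$.

\begin{lemma}\label{lem:M}
For every infinite base of bounded degree,
\[
M(y)\le C\int_0^1\ph(t)^{-3/2}|h_{s(t)}(y)|^2\,dt,
\]
and in particular $M$ is bounded. If $G=\Z^d$ with $d\in\{1,2\}$, then
\[
\|f_{s(t)}\|^2\asymp\ph(t)^{d/2-2},\qquad
M(y)\asymp\int_0^1\ph(t)^{d/2-2}|h_{s(t)}(y)|^2\,dt .
\]
\end{lemma}

\begin{proof}
By (\ref{eq:factor}) and (\ref{eq:parseval}),
$M(y)\asymp\int_0^1\|f_{s(t)}\|^2|h_{s(t)}(y)|^2dt$. The first assertion
follows from (\ref{eq:base}) and $\ph(t)\ge\sqrt t$. On $\Z^d$ we solve
(\ref{eq:factor}) by Fourier transform. With $s=s(t)$ and
$\omega(\xi)=\sum_i(2-2\cos\xi_i)\asymp|\xi|^2$,
\[
\|f_s\|^2=\int_{[-\pi,\pi]^d}
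\frac{(2\pi)^{-d}\,d\xi}{|\omega(\xi)+2d\cdot s+\Phi(s)|^2}
\asymp\int_{[-\pi,\pi]^d}\frac{d\xi}{(|\xi|^2+\ph(t))^2}
\asymp\ph(t)^{d/2-2}.
\]
Here we used (\ref{eq:sector}), (\ref{eq:Phi}) and $t\le\ph(t)\le\ph(1)$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $G=\Z^d$ with $d\in\{1,2\}$, and let $0<K<\infty$. Consider the finitely
supported functions $w\ge0$ on $H\setminus\{v\}$ such that
$\sum_z\kappa(y,z)w(z)\le K$ whenever $w(y)>0$. If $\sum_yw(y)M(y)$ is
unbounded over these functions, then $\Comb(G,H)$ has the infinite collision
property.
\end{lemma}

\begin{proof}
Fix such a $w$. Give a collision at $(x,y)$ the weight $w(y)$, with $w(v)=0$.
Let $Z$ be the total weight of all collisions, and let
$\mu=\E[Z]=\sum_yw(y)M(y)<\infty$. For $y,z\ne v$,
\begin{align*}
p_n\big((x,y),(x',z)\big)={}&\one(x=x')\,\PP_y[X_n=z,\ n<T]\\
&+\sum_{l\le n}\PP_y[T=l]\,p_{n-l}\big((x,v),(x',z)\big).
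\end{align*}
Square this, using $(a+b)^2\le2a^2+2b^2$ and then Cauchy--Schwarz for the sum
over $l$. Summing over $n$ and $x'$ and using translation invariance, we get
\[
\sum_n\sum_{x'}p_n\big((x,y),(x',z)\big)^2\le2\kappa(y,z)+2M(z).
\]
So two walks started together at $(x,y)$, where $w(y)>0$, collect expected
weight at most $2K+2\mu$. By the Markov property,
$\E[Z^2]\le2\mu(2K+2\mu)$. For $\mu>0$ the Paley--Zygmund inequality gives
\[
\PP[Z\ge\mu/2]\ge\frac{\mu}{16(K+\mu)} .
\]
Since $\kappa(y,y)\ge1$ we have $w\le K$, so there are at least $Z/K$
collisions. Letting $\mu\to\infty$ shows that there are infinitely many with
probability at least $1/16$. The comb is recurrent, because its base and
teeth are, and the zero--one law completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We show, for $d=1,2$, that $S_d(B,V)=\infty$ implies the infinite collision
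property for $\Comb(\Z^d,H)$. The second sentence of the theorem then follows
from Theorem~\ref{thm:main}. For $y\ne v$ write $R(y)=R(v,y)$ and
\[
\nu(y)=\frac1{R(y)}\sum_{k\ge0:\ 2^k\ge32R(y)}\frac{\gamma_k}{V(2^k)} .
\]
This is finite because $\gamma_k/V(2^k)\le2^{-k/2}$, and it is a
nonincreasing function of $R(y)$.

First we claim that
\begin{equation}\label{eq:Mlower}
M(y)/R(y)\ge c\,\nu(y).
\end{equation}
Let $t_k=2^{-k}/(\Delta V(2^k))$. The intervals $(t_k/2,t_k]$, $k\ge0$, are
disjoint subsets of $(0,1]$. On the $k$th of them $\ph(t)\le2^{1-k}$ by
(\ref{eq:phi1}), so $\ph(t)^{d/2-2}\ge c2^k\gamma_k$. If also
$2^k\ge32R(y)$, then (\ref{eq:res}), (\ref{eq:sector}) and (\ref{eq:Phi})
give
\[
|1-h_{s(t)}(y)|^2\le R(y)\,\cE(h_{s(t)})\le4R(y)\ph(t)\le\tfrac14 .
\]
This interval therefore contributes at least $c\gamma_k/V(2^k)$ to the last
integral in Lemma~\ref{lem:M}, which proves (\ref{eq:Mlower}).

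Next, $\sum_y\nu(y)=\infty$. Indeed, the terms of $S_d(B,V)$ with $j>k-5$
have a finite sum, and
\[
\sum_{0\le j\le k-5}2^{-j}B(2^j)\le2+\sum_{y\ne v:\ 32R(y)\le2^k}\frac2{R(y)} .
\]
Multiplying by $\gamma_k/V(2^k)$ and summing over $k$ gives
$S_d(B,V)\le C+2\sum_y\nu(y)$.

Finally we choose the weights. For all $y,z\neq v$,
\[
\frac{\nu(y)}{R(z)}\le\frac{\nu(y)}{R(y)}+\frac{\nu(z)}{R(z)},
\]
because either $R(z)\ge R(y)$ or $\nu(y)\le\nu(z)$. Also
$\kappa(y,z)\le\Delta^2\kappa(z,y)$ by reversibility, and
$\sum_z\kappa(y,z)\le\Delta R(y)$ by (\ref{eq:green}). Hence every finite
$A\subset H\setminus\{v\}$ satisfies
\[
\sum_{y\in A}\nu(y)\sum_{z\in A}\frac{\kappa(y,z)}{R(z)}
\le2\Delta^3\sum_{y\in A}\nu(y).
\]
Let $A'$ be the set of $y\in A$ for which the inner sum on the left is at
most $K=4\Delta^3$. By Markov's inequality, $A'$ carries at least half of the
$\nu$-mass of $A$. The function $w(y)=\one_{A'}(y)/R(y)$ is of the kind
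considered in Lemma~\ref{lem:second}, and (\ref{eq:Mlower}) gives
$\sum_yw(y)M(y)\ge c\sum_{y\in A}\nu(y)$. This is unbounded as $A$ grows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By (\ref{eq:neumann}) and the proof of Lemma~\ref{lem:tooth},
$g(\theta)=(1+\theta)\deg(v)/\ph(\theta)$. For $t=2\sin(\theta/2)$ and
$0<\theta\le\pi/3$ we have $t\le\theta\le2t$, so
$\ph(t)\le\ph(\theta)\le2\ph(t)$. Thus (iii) is equivalent to
\[
\sum_{y\ne v}e(y)\int_0^1\ph(t)^{-3/2}|h_{s(t)}(y)|^2\,dt<\infty .
\]
Start two walks at $y\ne v$, and decompose according to their last meeting
before one of them hits $v$. This gives
\[
\sum_{z\ne v}\kappa(y,z)e(z)=1 .
\]
If (iii) holds, then Lemma~\ref{lem:M} gives
$M(v)+\sum_{y\neq v}e(y)M(y)<\infty$ for every base as in (ii). Applying
Lemma~\ref{lem:cluster} with $w(x,v)=1$ and $w(x,y)=e(y)$ for $y\ne v$ proves
(ii). Clearly (ii) implies (i). If (iii) fails, then
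$\sum_{y\neq v}e(y)M(y)=\infty$ for the base $\Z$, again by
Lemma~\ref{lem:M}. Lemma~\ref{lem:second}, applied with $K=1$ to the
restrictions of $e$ to finite sets, then shows that (i) fails.
\end{proof}

\section{More Examples}

We begin with teeth for which $V$ grows polynomially.

\begin{proposition}\label{prop:poly}
An admissible comb has the finite collision property if
$cr^a\le V^-(r)\le V^+(r)\le Cr^b$ for all $r\ge1$, where $1\le a\le b<2a$.
\end{proposition}

\begin{proof}
By increasing $b$ we may assume $b>1$. Splitting the sum at $j=ak/b$ gives
$\sum_j2^{-j}\min\{1,2^{bj-ak}\}\le C2^{-ak/b}$. Since $a/b>1/2$, the series
$S(V^+,V^-)$ converges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
(a) The teeth are infinite, so $\alpha\ge1$. On a tooth with root $v$, the
function $(1-\mathrm{dist}(v,\cdot)/\rho)_+$ has energy at most
$C\rho^{\alpha-2}$ and is supported on at most $C\rho^\alpha$ vertices. So
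the teeth are recurrent, and $V^+(r)\le Cr^b$ with $b=\alpha/(2-\alpha)<2$.
As $V^-(r)\ge r$, Proposition~\ref{prop:poly} applies with $a=1$.

(b) For $i\ge0$ let $\ell_i=2^{2^i}$ and
\[
W_i=\{(x,y)\in\Z^2:\ \ell_i^2\le x\le\ell_i^3,\ 0\le y\le x^{1/3}\}.
\]
Let $H$ be the subgraph of $\Z^2$ induced by the half-line $\{(x,0):x\ge0\}$
together with all the $W_i$, rooted at $v=(0,0)$. It is recurrent, and at
most $(r+1)(r^{1/3}+1)\le4r^{4/3}$ of its vertices lie within distance $r$ of
$v$. Fix $i$ and write $\ell=\ell_i$.

Let $a,b$ be integers with $\ell^2\le a<b\le\min\{2a,\ell^3\}$. The lattice
rectangle $[a,b]\times[0,a^{1/3}]$ lies in $W_i$. Send a unit flow from
$(a,0)$ up its left side, across its rows in equal shares, and down its right
side. The energy of this flow shows that
\[
R\big((a,0),(b,0)\big)\le2a^{1/3}+a^{2/3}\le3a^{2/3}.
\]
Let $a$ run through the powers of $2$ in $[\ell^2,\ell^3]$. By the triangle
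inequality for resistance, every $z\in W_i$ satisfies
\[
R(v,z)\le\ell^2+\frac{3\ell^2}{1-2^{-2/3}}+\ell<16\ell^2 .
\]
Therefore $B_H(16\ell^2)\ge|W_i|\ge c\ell^4$.

The next piece $W_{i+1}$ begins at $x=\ell^4$. The set
$A=\{(x,y)\in H:x<\ell^4\}$ has at most $3\ell^4$ vertices, and
$\ell^4-\ell^3\ge\ell^4/2$ edges in series separate $v$ from $H\setminus A$.
Therefore $V_H(\ell^4/2)\le3\ell^4$.

It follows that the term of $S(B_H,V_H)$ with $2^j=16\ell^2$ and
$2^k=\ell^4/2$ is at least a positive constant independent of $i$. The series
diverges, and Theorem~\ref{thm:converse} applies.
\end{proof}

\begin{remark}
The tooth in (b) has $r\le V_H(r)\le Cr^2$, by the test function in (a). So
Proposition~\ref{prop:poly} fails for $a=1$, $b=2$. The tooth can also be
taken to be a tree, if the growth bound is dropped. In place of $W_i$, attach
at $(\ell_i^2,0)$ a complete binary tree with $\ell_i^4$ leaves. Resistance
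now equals distance, and again $B_H(16\ell_i^2)\ge\ell_i^4$ and
$V_H(\ell_i^4/2)\le C\ell_i^4$.
\end{remark}

Over the base $\Z^2$ the factor $2^{k/2}$ disappears from the series.

\begin{theorem}\label{thm:plane}
Let $H$ be an infinite recurrent rooted graph of bounded degree. Then
$\Comb(\Z^2,H)$ has the finite collision property if $S_2(V_H,V_H)<\infty$,
and the infinite collision property if $S_2(B_H,V_H)=\infty$. It has the
finite collision property if and only if condition {\rm(iii)} of
Theorem~\ref{thm:exact} holds with $g(\theta)$ in place of $g(\theta)^{3/2}$.
\end{theorem}

\begin{proof}
For the first claim we check (\ref{eq:goal}). By Lemma~\ref{lem:M} and
(\ref{eq:length}), $\int_{I_k}\|f_{s(t)}\|^2dt\le C/V_H(2^{k-3})$. Use this
for the terms of (\ref{eq:two}) with $j\le k-3$, and use (\ref{eq:second})
for the others. The total is at most $CS_2(V_H,V_H)+C\sum_k2^{-k/2}$. The
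second claim was proved in Section~\ref{sec:converse}. For the third, the
proof of Theorem~\ref{thm:exact} shows that the finite collision property is
equivalent to $\sum_{y\neq v}e(y)M(y)<\infty$. Now use Lemma~\ref{lem:M} with
$d=2$.
\end{proof}

The next result makes precise the sense in which Theorem~\ref{thm:main} is
best possible. For identical teeth, no weaker hypothesis on the order of
growth of $V_H$ is sufficient.

\begin{proposition}\label{prop:sharp}
Let $P$ be any nondecreasing integer-valued function on $(0,\infty)$ with
$P(r)\ge r$. There are an infinite recurrent rooted graph $H$ of bounded
degree and an absolute constant $j_0$ such that
\[
V_H(2^j)\le2P(2^j),\qquad
V_H(2^{j+j_0})\ge B_H(2^{j+j_0})\ge P(2^j)/8\qquad(j\ge0).
\]
For $d=1,2$, the graph $\Comb(\Z^d,H)$ has the finite collision property if
and only if $S_d(P,P)<\infty$.
\end{proposition}

\begin{proof}
Put $n_0=P(1)$ and $n_j=P(2^j)-P(2^{j-1})$ for $j\ge1$. Start from the
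half-line $\{0,1,2,\dots\}$ rooted at $0$. Whenever $n_j\ge1$, join the vertex
$2^j$ by an edge to a corner of a cube in $\Z^3$ with
$\lfloor n_j^{1/3}\rfloor^3\in[n_j/8,n_j]$ vertices. The segment $[0,2^j)$
with its cubes shows that $V_H(2^j)\le2^j+P(2^j)$. The resistance between any
two vertices of a cube in $\Z^3$ is bounded by an absolute constant
\cite[Chapter 2]{LP}. So for a suitable $j_0$, the cubes attached at
$1,2,\dots,2^j$ are all counted by $B_H(2^{j+j_0})$. This proves the
inequalities. They imply that $S_d(P,P)$, $S_d(V_H,V_H)$ and $S_d(B_H,V_H)$
converge or diverge together. Now apply Theorems~\ref{thm:main},
\ref{thm:converse} and~\ref{thm:plane}.
\end{proof}

For instance, let $k_1=1$ and $k_{i+1}=k_i+2^{k_i}$, and let $P(r)$ be the
least number of the form $2^{k_i}$ that is at least $r$. For each $i$, the
terms of $S_2(P,P)$ with $j=k_i+1$ and $k_i<k\le k_{i+1}$ add up to $1/2$.
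Hence the question of Krishnapur and Peres has a negative answer over $\Z^2$
as well.

Lastly, Theorem~\ref{thm:main} relaxes the constant degree assumed
in~\cite{KP} to bounded degree, and that assumption cannot be removed.

\begin{proposition}
There is an infinite recurrent tree $G$ such that $\Comb(G,\Z)$ has the
infinite collision property.
\end{proposition}

\begin{proof}
Let $G$ be the half-line $\{0,1,2,\dots\}$ with $N_k$ leaves attached at each
$k\ge1$. We choose the $N_k$ inductively. Start both walks on the comb at $0$.
Their hitting times of $k$ are finite and have the same parity, and the law
of these times depends only on $N_1,\dots,N_{k-1}$.

Let $J$ be the graph $\Z$ with one extra vertex $*$ joined to $0$. At each
visit to $k$, a walk on the comb steps to one of the $N_k$ leaves of $G$ with
probability $N_k/(N_k+4)$. Until it first fails to do so, its distance from
$k$ evolves like the distance from $*$ of a walk on $J$. A pair of
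independent walks on $J$ is a simple random walk on a graph of bounded degree
and quadratic growth, so it is recurrent by the Nash-Williams criterion. Thus
two walks on $J$, started from $*$ an even number of steps apart, are almost
surely at $*$ together at some time. We can therefore take $N_k$ so large
that the walks on the comb meet at $k$ with probability at least $1-2^{-k}$,
whatever the later choices. By the Borel--Cantelli lemma they meet at all but
finitely many $k$.
\end{proof}

\section{Questions}

\begin{itemize}
\item When $B_H$ is much smaller than $V_H$, it can happen that neither
Theorem~\ref{thm:main} nor Theorem~\ref{thm:converse} applies.
Theorem~\ref{thm:exact} still decides the matter, but in less explicit terms.
Does its condition (iii) have a geometric form? In particular, is it
invariant under rough isometries of $H$?

\item Which recurrent graphs $G$ of bounded degree admit an infinite tooth
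$H$ of bounded degree such that $\Comb(G,H)$ has the infinite collision
property? We have seen that $\Z$ and $\Z^2$ do. Must such a $G$ have the
infinite collision property itself?

\item Our counterexamples use teeth that look very different at different
scales. If $H$ is an infinite recurrent unimodular random rooted graph of
bounded degree, does $\Comb(\Z,H)$ almost surely have the finite collision
property?
\end{itemize}

\end{document}
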